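\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ac}{ac}
\newcommand{\Tin}{T_{\mathrm{in}}}
\newcommand{\Ttar}{T_{\mathrm{tar}}}

\title{Tighter Diameter Bounds for Flips in Plane Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A flip exchanges one edge of a plane spanning tree so that another plane spanning tree results. We bound the number of flips needed between two trees on $n$ points in convex position.
(1)~For compatible flips, where the two exchanged edges do not cross, we lower the upper bound on the diameter of the flip graph from $\frac53n-O(1)$ to $\frac85(n-1)$. This is also the first bound below $\frac53n-O(1)$ for unrestricted flips. We further show that the diameters for these two flip types differ by only $o(n)$.
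(2)~We raise the lower bound from $\frac{11}{7}n-o(n)$ to $\frac{27}{17}n-o(n)$. The common leading coefficient therefore lies between $1.588$ and $1.6$.
(3)~For rotations, where the exchanged edges share a vertex, we lower the upper bound from $\frac74(n-1)$ to $\frac53(n-1)$.
\end{abstract}

\section{Introduction}

Let $S$ be a set of $n\ge3$ points in convex position. A \emph{plane spanning tree} of $S$, or \emph{tree} for short, is a spanning tree on $S$ whose straight-line edges are pairwise non-crossing.

\paragraph*{Flip Graphs of Plane Spanning Trees.}
Two trees differ by a \emph{flip} if one arises from the other by exchanging a single edge. The flip is \emph{compatible} if the exchanged edges do not cross, and it is a \emph{rotation} if they have a common endpoint. The three operations define three graphs on the set of all trees: the \emph{flip graph} $\mathcal F_n$, the \emph{compatible flip graph} $\mathcal C_n$, and the \emph{rotation graph} $\mathcal R_n$. Every rotation is compatible, so
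$\diam\mathcal F_n\le\diam\mathcal C_n\le\diam\mathcal R_n$.
We write $\Tin$ and $\Ttar$ for the initial and the target tree of a flip sequence.

\paragraph*{Connectedness and Diameter.}
All three graphs are connected and have diameter at most $2n-4$~\cite{AF}. For a long time the best lower bound was $\lfloor\frac32n\rfloor-5$~\cite{HHMMN}. The upper bound for $\mathcal F_n$ was improved by lower-order terms in~\cite{ABB,BGNP} and by a linear term in~\cite{BMPW}. Bjerkevik, Kleist, Ueckerdt, and Vogtenhuber~\cite{BKUV} then proved $\frac{14}9n-O(1)\le\diam\mathcal F_n\le\frac53n-3$. Together with Dorfer, they later raised the lower bound to $\frac{11}7n-o(n)$~\cite{BDKUV}. These are the best bounds reported in the recent paper~\cite{ADKRV}.

For constrained flips, Aichholzer, Dorfer, and Vogtenhuber~\cite{ADV} showed $\diam\mathcal C_n\le\frac53n-2$ and $\diam\mathcal R_n\le\frac74(n-1)$. They asked how far the gaps to the lower bound can be closed, and whether the diameters for the different flip types coincide.

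\paragraph*{Conflict Graphs and Complexity.}
The bounds in~\cite{BKUV} rest on a directed \emph{conflict graph} associated with a pair of trees. It is shown there that $\diam\mathcal F_n/n$ converges to $2$ minus the infimum, over all conflict graphs, of the fraction of vertices in a largest acyclic set. This infimum was known to lie between $\frac13$~\cite{BKUV} and $\frac37$~\cite{BDKUV}. Conflict graphs were also used to show that computing distances is NP-hard for all three flip types~\cite{BDKUV}.

\paragraph*{Contribution and Outline.}
Our main result is the following.

\begin{theorem}\label{thm:main}
There is a constant $\gamma$ with $\frac{27}{17}\le\gamma\le\frac85$ such that
\[
\gamma n-o(n)\ \le\ \diam\mathcal F_n\ \le\ \diam\mathcal C_n\ \le\ \gamma(n-1).
\]
In particular, any two trees are connected by at most $\frac85(n-1)$ compatible flips.
\end{theorem}

Thus compatibility costs nothing in the leading term of the diameter. The interval for the leading coefficient shrinks from length $\frac2{21}$ to $\frac1{85}$. We do not determine $\gamma$ exactly.

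\begin{theorem}\label{thm:rot}
Any two trees are connected by at most $\frac53(n-1)$ rotations.
\end{theorem}

Section~\ref{sec:upper} contains the upper bounds of Theorem~\ref{thm:main}, and Section~\ref{sec:lower} the lower bounds. Section~\ref{sec:rot} proves Theorem~\ref{thm:rot}. Statements marked with $(\star)$ are proved in the appendix.

\section{Bounding the Diameter of the Compatible Flip Graph}\label{sec:upper}

We first recall the setting of~\cite{BKUV}. Label the points $1,\dots,n$ along the convex hull and place them on a line. We identify an edge with the closed interval between its endpoints. The intervals $[k,k+1]$ are the \emph{gaps}, and an edge \emph{covers} the gaps and edges that it contains.

\begin{lemma}[{\cite[Lemma 3.1]{BKUV}}]\label{lem:gap}
A set of non-crossing edges is a spanning tree if and only if assigning to each gap the shortest edge covering it is a bijection from the gaps to the edges.
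\end{lemma}

Let $e_g$ and $e'_g$ be the edges assigned to the gap $g$ in $\Tin$ and $\Ttar$. We call the edges of $\Tin$ \emph{red} and those of $\Ttar$ \emph{blue}. An edge is \emph{short} if it equals its gap, and \emph{near} if it shares exactly one endpoint with it. Two edges assigned to different gaps \emph{clash} if they cross or if each covers the gap of the other. The \emph{conflict graph} has a vertex for each gap $g$ for which $e_g$ and $e'_g$ are near and distinct. It has an edge from $g$ to $h$ if $e_g$ and $e'_h$ clash.

Shrinking each gap to a point gives the following model, in which every conflict is a crossing.

\begin{definition}
A \emph{hinge} $i$ consists of three points on a circle: its \emph{pivot} $x_i$, its \emph{red end} $a_i$, and its \emph{blue end} $b_i$. It has the \emph{red chord} $x_ia_i$ and the \emph{blue chord} $x_ib_i$. A \emph{hinge system} $\Sigma$ is a finite set of hinges in which all points are distinct and no two chords of the same color cross. For $i\neq j$ we write $i\to j$ if the red chord of $i$ crosses the blue chord of $j$. Let $\ac(\Sigma)$ be the largest size of a set of hinges that is acyclic in this digraph, and let
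\[
\rho=\inf_{\Sigma\ne\emptyset}\frac{\ac(\Sigma)}{|\Sigma|}.
\]
\end{definition}

We prove Theorem~\ref{thm:main} with $\gamma=2-\rho$. Its upper bounds are the next two propositions.

\begin{proposition}[$\star$]\label{prop:compatible}
Any two trees are connected by at most $(2-\rho)(n-1)$ compatible flips.
\end{proposition}

As in~\cite{BKUV}, we spend one flip on each gap of an acyclic set and at most two on every other gap. The difficulty is that $e_g$ and $e'_g$ may cross. For the acyclic set consisting of all such gaps, this is overcome in~\cite{ADV} by shifting the pairing by one position, at the price of one extra flip. A general acyclic set may need many separate shifts. We show in Appendix~\ref{app:compatible} that all but one of them can use a flip that has to be made anyway.

\begin{proposition}\label{prop:twofifths}
Every hinge system $\Sigma$ satisfies $\ac(\Sigma)\ge\frac25|\Sigma|$.
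\end{proposition}

The rest of this section proves Proposition~\ref{prop:twofifths}. We recursively construct a random acyclic set that contains each hinge with probability at least $\frac25$.

\subsection{Minimal Cycles}

A hinge is \emph{positive} if $x_i,a_i,b_i$ appear in counterclockwise order, and \emph{negative} otherwise. A directed cycle is \emph{minimal} if every proper subset of its hinges is acyclic.

\begin{lemma}\label{lem:cycle}
All hinges of a minimal cycle have the same sign. If they are positive and $u\to v$ is a step of the cycle, then $x_u,b_v,a_u,x_v$ appear in counterclockwise order, and $x_v$ is the first pivot of the cycle after $x_u$.
\end{lemma}

\begin{proof}
By minimality, each hinge of the cycle has exactly one in-neighbor and one out-neighbor on it. Fix a step $u\to v$. Let $\alpha$ be the open arc between $x_u$ and $a_u$ that avoids $b_u$. Let $\beta$ be the open arc between $x_v$ and $b_v$ that avoids $a_v$.

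Suppose that a hinge $w$ of the cycle has $x_w\in\alpha$. Then $w\ne u$ and $a_w\in\alpha$. The blue chord of its successor $w'$ thus has an endpoint in $\alpha$, so $w'\neq u$. Also $w'\ne v$, so this chord does not cross the red chord of $u$, and $x_{w'}\in\alpha$. Repeating the argument, we never reach $u$, which is absurd. Hence $\alpha$ contains no pivot of the cycle, and by symmetry neither does $\beta$.

Since $u\to v$, it follows that $b_v\in\alpha$ and $a_u\in\beta$. If $u$ is positive, this gives the order $x_u,b_v,a_u,x_v$. Then $\beta$ runs counterclockwise from $b_v$ to $x_v$, so $v$ is positive too. Finally, the arc from $x_u$ to $x_v$ is $\alpha\cup\beta$.
\end{proof}

Consequently, the union of an acyclic set of positive hinges and an acyclic set of negative hinges is acyclic. By reflection, we may assume for the rest of the section that all hinges are positive.

\subsection{Pockets and Cells}

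Cut the circle open into a line and identify each chord with the closed interval that it spans. Every hinge then has one of the orders $x<a<b$, $b<x<a$, or $a<b<x$. Reversing the line and exchanging the colors keeps all hinges positive and preserves acyclic sets. We call this operation \emph{mirroring}.

A \emph{red pocket} is the interval $J$ of a red chord. Its \emph{members} are the hinges with pivot in $J$; their red chords lie in $J$. A member $t$ is a \emph{ray} of $J$ if $b_t\notin J$. In this case $x_t<a_t$. Blue pockets and their members and rays are defined by mirroring.

The \emph{cells} of $J$ are the inclusion-maximal blue chords contained in $J$, together with a one-point cell for each red end of a member that lies in no such chord. Cells are pairwise disjoint proper subsets of $J$, and each of them is a blue pocket or has no members. The pivots of the rays of $J$ lie outside all cells. Every other member of $J$ is a member of exactly one cell.

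A member $i$ of $J$ \emph{enters} a cell $V$ if $x_i$ lies to the left of $V$ and $a_i\in V$. Every ray of $J$ enters a cell. A ray of a cell $V$ is \emph{backward} if its red end lies to the left of $V$. Otherwise it is \emph{forward}, and it enters another cell. Since red chords do not cross, the pivots of the backward rays of $V$ lie to the left of those of its forward rays.

\begin{lemma}\label{lem:glue}
Let $X$ be a set of members of a red pocket $J$. Suppose that for each cell $V$, the members of $V$ in $X$ form an acyclic set, and $X$ does not contain both a backward ray of $V$ and a hinge entering $V$. Then $X$ is acyclic.
\end{lemma}

\begin{proof}
Suppose that $X$ contains a minimal cycle. Its pivots do not all lie in one cell. By Lemma~\ref{lem:cycle}, it visits them from left to right and closes with a step $u\to v$ from the rightmost to the leftmost pivot. Moreover, either $x_u<b_v<a_u$ or $a_u<x_v$.

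In the first case, the blue chord of $v$ lies in $J$ and contains all pivots of the cycle, a contradiction. In the second case, $a_u<b_u<x_u$, so $u$ is a member of a cell $V$. The pivot $x_v$ lies to the left of $V$, so $u$ is a backward ray of $V$. Let $w\to w'$ be the step with $x_w$ to the left of $V$ and $x_{w'}\in V$. Then $b_{w'}<a_w<x_{w'}$ and $b_{w'}\in V$. Hence $w$ enters $V$, again a contradiction.
\end{proof}

\subsection{Acyclic Sets from Lists}

Let $\Omega$ be an interval of length $10$. All subsets of $\Omega$ below are finite unions of intervals, and $|\cdot|$ denotes their total length. A \emph{palette} is a subset of length $4$. The induction alternates between the two cases of the following lemma.

\begin{lemma}\label{lem:list}
Let $J$ be a red pocket and $Y$ a palette. Suppose that each ray $t$ of $J$ is either \emph{fixed}, with list $Y$, or \emph{free}, with list $\Omega\setminus Z_t$ for some palette $Z_t$. Suppose that the pivots of the fixed rays lie to the right of those of the free rays, and that one of the following holds.
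\begin{itemize}
\item[(a)] Every free ray $t$ has $|Z_t\cap Y|\le1$.
\item[(b)] There are disjoint sets $Y_1,Y_2,C$ of length $2$ with $Y=Y_1\cup Y_2$ such that every free ray $t$ has $Z_t=Y_1\cup C$ or $Z_t=Y_2\cup C$.
\end{itemize}
Then there are sets $E_i\subseteq\Omega$ with $|E_i|\ge4$, one for each member $i$ of $J$, such that the set of each ray is contained in its list and $\{i:\omega\in E_i\}$ is acyclic for every $\omega\in\Omega$. The mirrored statement holds for blue pockets.
\end{lemma}

\begin{proof}
We use induction on the number of points in the pocket. The \emph{cell graph} $G$ has the cells as vertices, with an edge $VV'$ if a forward ray of $V$ enters $V'$. Red chords do not cross, so $G$ is outerplanar and hence $3$-colorable.

We will choose a palette $Y_V$ for each cell $V$. In the blue pocket $V$, the backward rays are then fixed with list $Y_V$, and a forward ray entering $V'$ is free with list $\Omega\setminus Y_{V'}$. We require two properties.
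\begin{itemize}
\item[(i)] If a ray $t$ of $J$ enters $V$, then $Y\cap Y_V=\emptyset$ if $t$ is fixed, and $|Z_t\cap Y_V|\ge2$ if $t$ is free.
\item[(ii)] The lists in each cell satisfy (a) or (b).
\end{itemize}
These suffice. By (ii) and induction, we obtain sets for the members of all cells. For a ray $t$ of $J$ entering $V$, let $E_t$ be its list minus $Y_V$. By (i), $|E_t|\ge4$. Now fix $\omega$ and a cell $V$. If $\omega\in Y_V$, then no hinge $i$ with $\omega\in E_i$ enters $V$. If $\omega\notin Y_V$, then no such hinge is a backward ray of $V$. So Lemma~\ref{lem:glue} applies.

\medskip\noindent\textbf{Case (a).}
Split $\Omega\setminus Y$ into sets $A,B,C$ of length $2$ that divide each of the finitely many sets $Z_t\setminus Y$ into three parts of equal length. Take a proper coloring $\chi$ of $G$ with the labels $A,B,C$, and set
\begin{equation}\label{eq:pal}
Y_V=(A\cup B\cup C)\setminus\chi(V).
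\end{equation}
Then $Y_V\cap Y=\emptyset$ and $|Z_t\cap Y_V|=\frac23|Z_t\setminus Y|\ge2$, which gives (i). If $\chi(V)=C$, then $Y_V=A\cup B$, and each neighbor of $V$ has palette $A\cup C$ or $B\cup C$. So $V$ satisfies (b). The other two labels are symmetric.

\medskip\noindent\textbf{Case (b).}
Split $\Omega\setminus(Y\cup C)$ into sets $A,B$ of length $2$. Split each $K\in\{Y_1,Y_2,A,B,C\}$ into halves $K^0,K^1$ of length $1$. Let $p$ be the leftmost pivot of a fixed ray, or $p=+\infty$ if there is none. Each cell is a \emph{left cell} or a \emph{right cell}, according to its position relative to $p$. Fixed rays enter only right cells. Call a right cell \emph{marked} if a free ray of $J$ enters it.

We use two colorings. The first is a proper coloring $\chi$ of $G$ with labels $A,B,C$ in which no marked cell has label $C$. To find it, let $V_1,\dots,V_r$ be the marked cells from left to right, and choose a free ray entering each. The red chords of these rays contain $p$, so they are nested. They start outside all cells and are crossed by no edge of $G$. Hence $G$ is a union of subgraphs $G_0,\dots,G_r$, where $G_{k-1}$ and $G_k$ share only $V_k$ and all other pairs are disjoint. Color these subgraphs one after another. Each contains at most two marked cells, so we can permute its labels to agree with the previous subgraph and to avoid $C$ on its marked cells.

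The second is a proper coloring $\pi$ of the left cells with $0,1,2$ in which no cell with $\pi(V)=2$ is adjacent to a right cell. It exists because identifying all right cells to a single vertex leaves an outerplanar graph.

Right cells receive the palette~\eqref{eq:pal}. A left cell with $\pi(V)=2$ receives $Y_V=C\cup A^1\cup B^1$. A left cell with $\pi(V)=k\in\{0,1\}$ receives
\[
Y_V=Y_1^k\cup Y_2^k\cup C^k\cup
\begin{cases}
B^0&\text{if }\chi(V)=A,\\
A^0&\text{if }\chi(V)=B,\\
Y_1^{1-k}&\text{if }\chi(V)=C.
\end{cases}
\]
For (i), note that the palettes of right cells avoid $Y$. The palettes of marked cells and of cells with $\pi(V)=2$ contain $C$. The palettes of the other left cells contain half of each of $Y_1$, $Y_2$, and $C$. So a free ray $t$ entering $V$ always has $|Z_t\cap Y_V|\ge2$.

For (ii), the forward rays of a right cell enter right cells, so right cells satisfy (b) as before. We claim that every left cell $V$ satisfies (a), that is, $|Y_V\cap Y_{V'}|\le1$ for each neighbor $V'$.
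\begin{itemize}
\item Let $V'$ be a right cell, so that $k=\pi(V)\in\{0,1\}$. If $\chi(V)=A$, then $Y_V\setminus Y=C^k\cup B^0$, and $Y_{V'}$ is $A\cup C$ or $A\cup B$. The case $\chi(V)=B$ is symmetric. If $\chi(V)=C$, then $Y_V\setminus Y=C^k$.
\item Let $V'$ be a left cell, and let the values of $\pi$ on $V,V'$ be $2$ and $k$, in some order. Then $Y_V\cap Y_{V'}=C^k$.
\item Let $V'$ be a left cell, and let the values of $\pi$ be $0$ and $1$. Since $\chi(V)\ne\chi(V')$, the palettes are disjoint unless one of the two cells has label $C$. In that case they share exactly one half of $Y_1$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:twofifths}]
Add an auxiliary hinge with $x$ to the left of all points and $a<b$ to the right of all points. Its red chord is a pocket in which it is the only ray. Declare it fixed and apply Lemma~\ref{lem:list}. For a uniformly random $\omega\in\Omega$, the acyclic set $\{i:\omega\in E_i\}$ contains each original hinge with probability at least $\frac25$.
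\end{proof}

\section{Bounding the Diameter from Below}\label{sec:lower}

The lower bound of $\gamma n-o(n)$ follows from the blowup theorem of~\cite{BKUV}.

\begin{theorem}[{\cite[Theorem 2.1(ii)]{BKUV}}]\label{thm:blowup}
Let $H$ be a non-empty conflict graph, and let $\ac(H)$ be the size of its largest acyclic vertex set. There is a constant $c$, depending only on the underlying pair of trees, such that $\diam\mathcal F_n\ge\big(2-\frac{\ac(H)}{|V(H)|}\big)n-c$ for all $n$.
\end{theorem}

\begin{proposition}\label{prop:lower}
We have $\diam\mathcal F_n\ge(2-\rho)n-o(n)$.
\end{proposition}

\begin{proof}
Let $\Sigma$ have $m$ hinges. Replace each pivot $x_i$ by a block of $k$ consecutive points. Join all of them to $a_i$ in red and to $b_i$ in blue. Extend the two resulting plane forests to trees, and cut the circle outside the blocks.

Consider a gap inside the block of $i$. Its two endpoints form a triangle with $a_i$, and the gap itself is not a red edge, since it would close a cycle. So its red edge is incident to $a_i$ and near. Likewise, its blue edge is incident to $b_i$ and near. The conflict graph $H$ therefore contains these $(k-1)m$ gaps and at most $3m$ others. If $i\to j$, then $H$ has an edge from each gap in the block of $i$ to each gap in the block of $j$. Hence
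\[
\frac{\ac(H)}{|V(H)|}\le\frac{(k-1)\ac(\Sigma)+3m}{(k-1)m}.
\]
This is arbitrarily close to $\rho$ for suitable $\Sigma$ and $k$, and Theorem~\ref{thm:blowup} applies.
\end{proof}

It remains to find hinge systems with small acyclic sets. The bound in~\cite{BDKUV} iterates a piece with seven conflict vertices. We use a gadget that can be substituted for a hinge of any positive system, including a system built from the gadget itself.

\begin{lemma}[$\star$]\label{lem:gadget}
For every $\ell\ge1$ there are a system of $18\ell$ positive hinges, a set $F$ of its hinges, and a partition of the circle into arcs $P,Q,R$ in counterclockwise order with the following properties.
\begin{itemize}
\item Every chord with endpoints in different arcs is red and joins $P$ to $Q$, or is blue and joins $P$ to $R$.
\item Every $f\in F$ has $x_f\in P$, $a_f\in Q$, and $b_f\in R$.
\item Every acyclic set has at most $8\ell+2$ hinges, and at most $7\ell+2$ if it avoids $F$.
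\end{itemize}
\end{lemma}

\begin{proposition}\label{prop:717}
We have $\rho\le\frac7{17}$.
\end{proposition}

\begin{proof}
Let $\Sigma$ consist of $m$ positive hinges. Replace each hinge $i$ by a copy of the gadget, placing $P,Q,R$ in tiny neighborhoods of $x_i,a_i,b_i$. The result $\Sigma'$ is a system of $18\ell m$ positive hinges. If $i\to j$ in $\Sigma$, then $f\to f'$ for all $f$ in the set $F$ of $i$ and all $f'$ in the set $F$ of $j$. So an acyclic set of $\Sigma'$ meets the sets $F$ of at most $\ac(\Sigma)$ gadgets, and
\[
\frac{\ac(\Sigma')}{|\Sigma'|}\le\frac1{18}\Big(7+\frac2\ell+\frac{\ac(\Sigma)}{|\Sigma|}\Big).
\]
Iterating from a single hinge gives $\rho\le\frac1{17}(7+\frac2\ell)$ for every $\ell$.
\end{proof}

Propositions~\ref{prop:compatible}, \ref{prop:twofifths}, \ref{prop:lower}, and~\ref{prop:717} together prove Theorem~\ref{thm:main}.

\section{Bounding the Diameter of the Rotation Graph}\label{sec:rot}

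Following~\cite{ADV}, we root both trees at $n$ and pair the two edges that join a vertex to its parents. Let $L$ be the set of vertices with both parents on their right, and $R$ the set with both parents on their left. Let $M$ consist of the remaining non-root vertices. In~\cite{ADV}, $M$ is split into two classes, and one rotation is saved for each vertex in the largest of the four classes. We show that all of $M$ can be handled at once.

For a function $p\colon\{1,\dots,n-1\}\to\{1,\dots,n\}$ without fixed points, let $I_p(v)$ be the open interval between $v$ and $p(v)$. Call $p$ \emph{valid} if
\begin{itemize}
\item[(V1)] no two of the edges $v\,p(v)$ cross, and
\item[(V2)] $I_p(p(v))\not\subseteq I_p(v)$ whenever $p(v)\ne n$.
\end{itemize}

\begin{lemma}
The valid functions are exactly the parent functions of trees rooted at $n$.
\end{lemma}

\begin{proof}
If $p$ satisfies (V1) and has a cycle, then the leftmost and rightmost vertices of that cycle are adjacent on it, which violates (V2). So a valid function defines a tree. Conversely, suppose that a tree violates (V2) at $v$. The path from $p(p(v))$ to the root must then visit $v$ or $p(v)$, which closes a cycle.
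\end{proof}

Changing one value of a valid function so that it stays valid is a rotation.

\subsection{The Sets $L$ and $R$}

The next bound is due to~\cite{ADV}. We include a short proof.

\begin{proposition}\label{prop:LR}
At most $2(n-1)-\max\{|L|,|R|\}$ rotations transform $\Tin$ into $\Ttar$.
\end{proposition}

\begin{proof}
Consider $R$ first. In each tree, set the parent of $1$ to $n$. Then give each $v\notin R$ with $1<v<n$ the parent $v-1$, in increasing order of $v$. All new edges are hull edges. When $v$ is treated, it has no child on its left, so (V2) is preserved. We obtain valid functions $p,p'$ that agree outside $R$ and in which every $v>1$ points to the left. For such functions, (V2) is automatic.

Now replace $p(v)$ by $\max\{p(v),p'(v)\}$, in increasing order of $v$. Suppose that an intermediate function $q$ has a crossing $q(v)<q(w)<v<w$. If $q(w)=p(w)$, then $p(v)\le q(v)$ gives a crossing in $p$. Otherwise $w$, and hence $v$, has been treated, and $p'(v)\le q(v)$ gives a crossing in $p'$. So all intermediate functions are valid. The same procedure applied to $p'$ reaches the same function, and each vertex of $R$ changes in at most one of the two procedures.

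For $L$, exchange left and right and omit the special step for the vertex $1$.
\end{proof}

\subsection{The Set $M$}

\begin{proposition}\label{prop:M}
At most $2(n-1)-|M|$ rotations transform $\Tin$ into $\Ttar$.
\end{proposition}

\begin{proof}
Let $I(v)$ and $I'(v)$ be the intervals of $v$ in $\Tin$ and $\Ttar$. They are disjoint exactly if $v\in M$. A vertex $v\notin M$ has two events: $v^-$ sets its parent to $n$, and $v^+$ sets it to its target parent. A vertex $v\in M$ has a single event $v^-=v^+$, which sets its parent to its target parent. We require the following.
\begin{itemize}
\item[(1)] $u^-$ precedes $v^-$ if $I(v)\subsetneq I(u)$.
\item[(2)] $u^+$ precedes $v^+$ if $I'(u)\subsetneq I'(v)$.
\item[(3)] $u^-$ precedes $v^+$ if $I(u)\cap I'(v)\ne\emptyset$.
\end{itemize}
By (3), $v^-$ precedes $v^+$ for $v\notin M$.

In any such order, all intermediate functions are valid. By (3), an initial edge and a target edge that are present together have disjoint intervals, so they violate neither condition. A temporary edge $vn$ is never involved in a violation of (V2). If it crosses the initial edge of $u$, then $v\in I(u)$ and $I(v)\subsetneq I(u)$, so that edge is already gone by (1). If it crosses the target edge of $u$, then that edge is not yet present by (2).

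It remains to show that the requirements contain no cycle. A cycle must pass through events of $M$. Between two consecutive such events $u$ and $v$, it uses steps of type (1), then at most one of type (3), and then steps of type (2). Therefore
\begin{equation}\label{eq:above}
I(v)\subsetneq I(u),\qquad I'(u)\subsetneq I'(v),\qquad\text{or}\qquad I(u)\cap I'(v)\ne\emptyset.
\end{equation}
For $v\in M$, join the open upper semicircle on $I(v)$ and the open lower semicircle on $I'(v)$ at the point $v$. This gives pairwise disjoint graphs of continuous functions on open intervals. By~\eqref{eq:above}, the curve of $u$ lies above that of $v$ on some vertical line.

This relation is well known to be acyclic; it also underlies~\cite[Lemma 3.2]{BKUV}. Indeed, continuity excludes cycles of length two. In a shortest cycle, take the curve whose domain ends first. Some vertical line meets this curve and both its neighbors, which yields a shorter cycle.
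\end{proof}

Since $|L|+|R|+|M|=n-1$, Propositions~\ref{prop:LR} and~\ref{prop:M} prove Theorem~\ref{thm:rot}.

\section{Conclusion}

The flip graph and the compatible flip graph both have diameter $\gamma n-o(n)$ with $\frac{27}{17}\le\gamma\le\frac85$. For the rotation graph, we bounded the diameter between $\gamma n-o(n)$ and $\frac53(n-1)$. The following questions remain open.

\begin{enumerate}
\item What is the exact value of $\gamma$? Equivalently, where in $[\frac25,\frac7{17}]$ does $\rho$ lie?
\item Does the rotation graph also have diameter $\gamma n+o(n)$? Our proof of Proposition~\ref{prop:compatible} exchanges edges without a common endpoint, so it does not settle this.
\item Is $\diam\mathcal C_n-\diam\mathcal F_n$ bounded by a constant?
\end{enumerate}

\appendix
\section{Proof of Proposition~\ref{prop:compatible}}\label{app:compatible}

We describe trees by \emph{assignments}, which give each gap $g$ an edge $f_g$ covering it. The assignment of a tree from Lemma~\ref{lem:gap} has no clash. Conversely, \emph{every assignment without clashes is a tree}. Indeed, if $f_h$ covers $g\ne h$, then $f_g$ and $f_h$ are nested and $f_g$ does not cover $h$. So $f_g$ is strictly shorter than $f_h$, and Lemma~\ref{lem:gap} applies.

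To \emph{park} a gap is to assign the gap to itself. A parked gap clashes with nothing. So parking is one compatible flip, or no flip if the edge was short.

\paragraph*{Simple Gaps.}
The edges of a tree form a forest under the covering relation, and the leaves of this forest are the short edges. Call an edge \emph{simple} if it has exactly one child. A simple edge is near, and its child covers the same gaps except for its own. A gap $g$ is \emph{simple} if $e_g$ and $e'_g$ are simple. Let $s$ be the number of short edges of $\Tin$ plus that of $\Ttar$. A forest has fewer nodes with at least two children than it has leaves. Hence at least $n-1-(2s-2)$ gaps are simple.

We turn each simple gap $g$ into a hinge, also denoted by $g$. Its pivot is the midpoint of $g$. Its red end is the endpoint of $e_g$ outside $g$, moved towards $g$ by $1/(4\lambda)$, where $\lambda$ is the length of $e_g$. Its blue end is defined likewise from $e'_g$ and its length $\lambda'$, with shift $1/(4\lambda'+1)$. All these points are distinct. Nested edges of one color give nested chords, so we obtain a hinge system. The \emph{chord of} $e_g$ or $e'_g$ is the corresponding chord of $g$. An edge \emph{encloses} a hinge $z$ if it contains its three points, that is, if it covers $e_z$ and $e'_z$. We use two facts.
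\begin{itemize}
\item[(A)] If $g\ne h$ are simple and $e_g$ clashes with $e'_h$, then $g\to h$. Indeed, crossing edges give crossing chords. If each edge covers the gap of the other, then each chord contains the pivot of the other in its interior, so the chords cross as well.
\item[(B)] If a hinge $z$ lies in the interior of the chord of an edge $f$, then the child of $f$ encloses $z$. Indeed, the gap $z$ is covered by the child, and the ends of $z$ were moved towards $z$, so none of them lies in the gap of $f$.
\end{itemize}

\begin{lemma}\label{lem:realize}
If $X$ is an acyclic set of simple gaps, then at most $2(n-1)-s-|X|+1$ compatible flips transform $\Tin$ into $\Ttar$.
\end{lemma}

This implies the proposition. We can choose $|X|\ge\rho(n+1-2s)$, which gives at most
$(2-\rho)(n-1)-(1-2\rho)(s-1)$
flips. The last term can be dropped, because $s\ge2$ and, by Proposition~\ref{prop:717}, $\rho<\frac12$.

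\paragraph*{Ordering the Gaps.}
We start with $U=X$ and empty $U$ in rounds. Sources and sinks refer to the digraph induced by the current set $U$. A red edge is \emph{ready} if it encloses a source, and a blue edge is \emph{ready} if it encloses a sink. An edge of both trees counts once in each color.

While a ready edge exists, we choose a shortest one as the \emph{host} of the next round. In a \emph{red round}, the host is red, and we delete sources enclosed by the host, one at a time, until there is none. In a \emph{blue round}, we do the same with sinks. When no edge is ready, a \emph{final round} with host $[1,n]$ deletes the rest of $U$, one source at a time.

We order $X$ as follows. First come the gaps of the red rounds and of the final round, in order of deletion. They are followed by the gaps of the blue rounds, in reverse order of deletion. If $g\to h$, then $g$ precedes $h$. The next two claims have symmetric versions for blue rounds.

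\begin{claim}\label{cl:host}
Let $R$ be the host of a red round. Then $R$ covers no host of a later red round. If the gap of $R$ is in $X$, then it is the first gap deleted in the round of $R$.
\end{claim}

\begin{proof}
For the first part, it suffices to show that $R$ encloses no source at the end of its own round or of any later round. Consider the first round after which $R$ encloses a source $z$. It is a later round, and it is red, since deleting sinks creates no sources and the final round empties $U$. Its host $R'$ encloses an in-neighbor of $z$, so $R$ and $R'$ overlap and are nested. If $R$ covers $R'$, then $R$ enclosed a source at the start of that round. If $R'$ covers $R$, then that round would not have ended. Both are contradictions.

For the second part, let the gap $h$ of $R$ be in $X$. Suppose that at the start of the round, $R$ encloses a source $z\neq h$. The child of $R$ is not ready, so $e_z$ or $e'_z$ covers $h$. It is not $e_z$, since $R$ is the shortest red edge covering $h$. So $e_h$ and $e'_z$ clash, and $h\to z$ by (A). Hence $h$ was deleted earlier, and not as a sink. But then an earlier red host covers $R$, contrary to the first part.
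\end{proof}

\begin{claim}\label{cl:uncovered}
Let $z$ be deleted in a red or final round with host $R$, and let $y\in X\setminus\{z\}$. Let $f=e'_y$ if $y$ precedes $z$, and $f=e_y$ otherwise. If $R$ covers $f$, then $f$ does not cover the gap $z$.
\end{claim}

\begin{proof}
Suppose it does. Then the pivot of $z$ lies in the interior $K$ of the chord of $f$. By the order of $X$, neither chord of $z$ crosses that chord. So the hinge $z$ lies in $K$.

Let $f=e_y$. Suppose that $w\to w'$, that $w'$ lies in $K$, and that $w$ precedes $y$. The red chord of $w$ has an endpoint in $K$, so it lies in $K$. The blue chord of $w$ cannot leave $K$, since $y\not\to w$. So $w$ lies in $K$. Following in-neighbors from $z$, we thus find a hinge in $K$ that was a source at the start of the round of $z$. By (B), the child of $f$ was ready at that time, and it is shorter than $R$. This contradicts the choice of the host, or the start of the final round.

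Let $f=e'_y$. Then $y$ was deleted in a red or final round, whose host covers $f$. Symmetrically to the above, following out-neighbors from $z$ never leaves $K$. We find a hinge in $K$ that was a sink at the start of the round of $y$. The child of $f$ was ready at that time, which gives the same contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:realize}]
We carry out the red rounds, starting from $\Tin$. After each of them, the assignment will be as follows. The gaps deleted in red rounds so far carry their blue edges. The gaps outside $X$ whose red edges are covered by a red host used so far are parked. All other gaps carry their red edges.

Consider a red round with host $R$ and let $h$ be the gap of $R$. By Claim~\ref{cl:host}, $h$ still carries $R$. Let $z_1,\dots,z_k$ be the gaps other than $h$ that are deleted in this round, in order. Let $h^*=e'_h$ if $h\in X$, and $h^*=h$ otherwise. First park all gaps outside $X\cup\{h\}$ whose red edges are covered by $R$. Then perform the exchanges
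\begin{equation}\label{eq:shift}
e_{z_1}\mapsto h^*,\qquad e_{z_2}\mapsto e'_{z_1},\qquad\dots,\qquad e_{z_k}\mapsto e'_{z_{k-1}},\qquad R\mapsto e'_{z_k}.
\end{equation}
If $k=0$, there is only the exchange $R\mapsto h^*$. After the $j$-th exchange, where $j\le k$, we assign $h^*$ to $h$, the blue edges to $z_1,\dots,z_{j-1}$, and $R$ to $z_j$. After the last exchange, we have the assignment described above. We check that none of these assignments has a clash. Parked gaps, and pairs of gaps carrying their own edges of the same color, cause none.
\begin{itemize}
\item If $y\in X$ carries its blue edge and $w\in X$ its red edge, then $y$ precedes $w$. So they do not clash, by (A).
\item Each blue edge present is covered by a used host $R'$. If a gap outside $X$ still carries its red edge, then that edge is covered by no used host. So it has no interior point in common with $R'$, or it strictly covers $R'$ and its gap lies outside $R'$. In neither case does it clash with the blue edge.
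\item Consider $R$ while it is assigned to $z_j$. By Claim~\ref{cl:host}, each used host is covered by $R$ or has no interior point in common with it. So $R$ crosses no edge present. Every other gap covered by $R$ is parked, or it belongs to $X$ and carries an edge covered by $R$. By Claim~\ref{cl:uncovered}, no such edge covers $z_j$.
\end{itemize}
So every exchange in~\eqref{eq:shift} is a flip or changes nothing. It is also compatible: the added edge is a gap, or it is the blue edge of a gap preceding that of the removed edge, or it is covered by the removed edge $R$.

After the last red round, we park all remaining gaps outside $X$. Symmetrically, starting from $\Ttar$, we carry out the blue rounds and then park all remaining gaps outside $X$. The two resulting assignments differ only at the gaps $z_1,\dots,z_k$ of the final round. If $k\ge1$, we connect them by~\eqref{eq:shift} with $R=h^*=[1,n]$. After the $j$-th exchange, $R$ is assigned to $z_j$, and the same checks apply.

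Each gap outside $X$ costs one flip for each of its two edges that is not short. Each gap in $X$ costs at most one flip, and the final round costs at most one more.
\end{proof}

\section{Proof of Lemma~\ref{lem:gadget}}\label{app:gadget}

The gadget consists of $\ell$ copies of the $18$ hinges $f,t,u,1,\dots,6$ and $\bar f,\bar t,\bar u,\bar1,\dots,\bar6$. The set $F$ consists of all copies of $f$ and $\bar f$. The points lie in seven blocks, in the counterclockwise order
\[
\underbrace{K_0}_{P},\ \ \underbrace{\bar K_2,\ \bar K_3,\ \bar K_1}_{Q},\ \ \underbrace{K_1,\ K_3,\ K_2}_{R}.
\]
Each block $K_j$ is a concatenation of $\ell$ words, one for each copy:
\begin{align*}
K_0&:\quad x_f\ a_u\ x_t\ b_1\ b_6\ x_{\bar u}\ b_{\bar t}\ b_u\ a_{\bar u}\ a_t\ x_u\ a_{\bar6}\ a_{\bar1}\ x_{\bar t}\ b_{\bar u}\ x_{\bar f},\\
K_1&:\quad b_{\bar f}\ x_6\ a_2\ x_1\ b_t\ b_f\ x_3\ b_4\ b_2\ a_3\ a_1\ x_2\ a_5\ x_4\ b_3,\\
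K_2&:\quad a_4\ x_5\ a_6,\\
K_3&:\quad b_5.
\end{align*}
The copies appear in increasing order in $K_0$ and $K_2$, and in decreasing order in $K_1$ and $K_3$. The block $\bar K_j$ arises from $K_j$ by reversing it, exchanging $a$ with $b$, exchanging barred with unbarred hinges, and replacing copy $c$ by copy $\ell+1-c$. This operation fixes $K_0$, so it is a symmetry of the whole construction.

\paragraph*{No Crossings within a Color.}
In a word of $K_0$, the red chords of $u,t,\bar u$ are nested, and so are the blue chords of $\bar u,\bar t,u$. In a word of $K_1$, the same holds for the red chords of $2,1,3$ and the blue chords of $3,4,2$. None of these chords contains an endpoint of any further chord of its color. Up to symmetry, the remaining chords form three bundles.
\begin{itemize}
\item The blue chords of $f,t,1,6,\bar f$ join $K_0$ and $K_1$.
\item The red chords of $4,5,6$ join $K_2$ and $K_1$.
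\item The blue chords of $5$ join $K_2$ and $K_3$.
\end{itemize}
The chords of a bundle appear in opposite orders in its two blocks, so they do not cross. By the order of the blocks, two bundles of the same color do not cross either. This proves that we have a hinge system with the first two properties of the lemma.

\paragraph*{Cycles of Length Two.}
Call $(i,j)$ \emph{opposed} if $x_i,b_j,a_i,x_j,b_i,a_j$ appear in counterclockwise order. Then both hinges are positive, $i\to j$, and $j\to i$. The symmetry preserves opposed pairs. Reading off the words, the following pairs are opposed within each copy:
\[
(\bar u,u),\ (t,u),\ (t,1),\ (t,6),\ (f,1),\ (f,6),\ (1,2),\ (3,2),\ (3,4),\ (4,5).
\]
In particular, all hinges are positive. Moreover, for $c<d$, hinge $6$ of copy $c$ and hinge $5$ of copy $d$ are opposed. Indeed, starting at this $x_6$ in $K_1$, we meet $b_5$ in $K_3$, then $a_6$ and $x_5$ in $K_2$, then $b_6$ in $K_0$, and finally $a_5$ in $K_1$.

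\paragraph*{Acyclic Sets.}
By the last observation, an acyclic set contains both $5$ and $6$ in at most one copy. The same holds for $\bar5$ and $\bar6$. After deleting at most two hinges, its part in each copy is therefore independent in the graph formed by the listed pairs, the pair $(5,6)$, and their symmetric images.

In this graph, $t,1,\dots,6$ and $f,1,\dots,6$ are cycles of length seven. So an independent set has at most four vertices in $\{f,t,1,\dots,6\}$, and it has four only if it contains both $f$ and $t$. The same holds for the barred vertices. It also has at most one of $u,\bar u$, and it has neither if it contains both $t$ and $\bar t$. Hence it has at most $8$ vertices, and at most $3+3+1=7$ if it avoids $f$ and $\bar f$. Summing over the $\ell$ copies proves the third property.\qed

\end{document}
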